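\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of the dimension formula]{A short proof of the dimension formula for contracting on average self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittle and Kogler proved Hochman's dimension formula for irreducible, contracting on average self-similar measures on $\R^d$, assuming either exponential separation on infinitely many scales or a weaker separation on all scales. We give a short proof of both results and relax the second hypothesis. The proof follows one bounded monotone function: the information that a noisy sample of the measure carries about the first step of the random walk.
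\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimension of a self-similar measure is expected to be as large as the entropy and the Lyapunov exponent of the underlying random walk allow. Hochman \cite{Hoc14}, \cite{Hoc17} confirmed this for exponentially separated contracting systems, using inverse theorems for entropy. With their variance summation method, Kittle and Kogler \cite{KK25a} covered systems that contract only on average and weakened the separation hypothesis. We give a short proof of the two main theorems of \cite{KK25a}. Apart from textbook facts, it uses only Feng's theorem on exact dimensionality, stated below as Theorem~\ref{Feng}.

Let $G$ be the group of similarities $g(x)=\rho(g)U(g)x+b(g)$ of $\R^d$, where $\rho(g)>0$, $U(g)\in O(d)$ and $b(g)\in\R^d$. A finitely supported probability measure $\mu$ on $G$ has Lyapunov exponent and random walk entropy
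\[
\chi_\mu=\E_{g\sim\mu}[\log\rho(g)],\qquad
h_\mu=\lim_{n\to\infty}\tfrac1nH(\mu^{*n})=\inf_{n\ge1}\tfrac1nH(\mu^{*n}).
\]

\begin{definition}
The measure $\mu$ is \textbf{contracting on average} if $\chi_\mu<0$. It is \textbf{irreducible} if $\{0\}$ and $\R^d$ are the only subspaces preserved by $U(g)$ for all $g\in\supp\mu$. It is \textbf{without a common fixed point} if no point of $\R^d$ is fixed by all $g\in\supp\mu$.
\end{definition}

If $\chi_\mu<0$, exactly one probability measure $\nu$ on $\R^d$ satisfies $\mu*\nu=\nu$. This is the self-similar measure of $\mu$. Its local dimension exists and is almost everywhere equal to a constant $\dim\nu$. To measure separation, let $\Delta_n$ be the least distance between two distinct elements of $\supp\mu^{*n}$ in the metric
\[
d_G(g,g')=|\log\rho(g)-\log\rho(g')|+\|U(g)-U(g')\|+|b(g)-b(g')|.
\]

\begin{theorem}[Exponential separation on infinitely many scales]\label{MainOne}
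Suppose that the probability measure $\mu$ on $G$ is finitely supported, contracting on average, irreducible and without a common fixed point. If for some $A>0$ the bound $\Delta_n\ge e^{-An}$ holds for infinitely many $n$, then
\begin{equation}\label{Formula}
\dim\nu=\min\left\{d,\frac{h_\mu}{|\chi_\mu|}\right\}.
\end{equation}
\end{theorem}

\begin{theorem}[Weaker separation on all scales]\label{MainTwo}
Formula \eqref{Formula} remains true if the separation hypothesis of Theorem~\ref{MainOne} is replaced by the following one: for some $A>0$ and all large $n$,
\[
\log\Delta_n\ge-n\exp\big(A\sqrt{\log n}\,\big).
\]
\end{theorem}

In \cite{KK25a} both theorems are stated with the least distance $M_n$ between distinct elements of $\bigcup_{i\le n}\supp\mu^{*i}$ in place of $\Delta_n$, and the second has $(\log n)^{1/3-\eps}$ in place of $A\sqrt{\log n}$. Since $\Delta_n\ge M_n$, the statements above contain those of \cite{KK25a}.

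The proof in \cite{KK25a} converts an entropy gap for a stopped random walk on the Lie group $G$ into conditional variance. It then concatenates decompositions of the walk and applies a Taylor expansion, a Cram\'er bound and a Berry--Esseen estimate. Several of these steps rest on the companion papers \cite{KK24} and \cite{KK25b}. None of them is needed here.

For contracting measures on the line, \eqref{Formula} was recently proved without any separation hypothesis by OpenAI \cite{OAI26} and by Kittle and Kogler \cite{KK26}. The latter paper describes supplementary documents, which we have not examined. They include an eight-page proof of Hochman's theorem on the line, and an extension to $\R^d$ when the rotations generate a virtually solvable group. As explained in \cite{KK26}, the method that removes separation depends on commutativity and does not reach general rotation groups.

Several of our ideas are borrowed. Splitting a measure into fair two-point measures, and collecting an entropy gain from each by concavity, is due to Varj\'u \cite{Var19}. The argument closest to ours is that of \cite{OAI26}, which also passes from non-saturation through a two-point gain to a bounded telescoping sum. Non-saturation goes back to \cite{Hoc14} and \cite{BV19}, and its link with invariant subspaces to \cite{Hoc17}. Summing over a sparse sequence of word lengths is taken from \cite{KK25a}. Gaussian smoothing was used in this subject by Kittle \cite{Kit21}, and Lemma~\ref{Information}(ii) adapts a classical computation of boundary entropy \cite{KV83}. To our knowledge the new points are the use of the function $\phi$ below in place of decompositions of the walk, the soft proof of Proposition~\ref{NonInvariance}, and the elementary proof of Proposition~\ref{Pairs}.

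Section~\ref{SecOutline} contains an outline and the notation, and section~\ref{SecPrelim} collects basic facts. We treat two-point measures in section~\ref{SecTwo} and general finitely supported measures in section~\ref{SecPairs}. The theorems are deduced in section~\ref{SecProof}.

\section{Outline and Notation}\label{SecOutline}

\subsection{Outline of proofs}

Let $Y$ have law $\nu$, let $Z$ be a standard Gaussian vector in $\R^d$, and let $g$ have a finitely supported law $\theta$ on $G$, all three being independent. For $t\in\R$ we consider the mutual information
\begin{equation}\label{DefI}
I_t(\theta)=I(g\,;\,gY+e^{-t}Z),\qquad\text{and we put}\qquad\phi(t)=I_t(\mu).
\end{equation}
The function $\phi$ is bounded and non-decreasing, and $I_t(\mu^{*n})$ is a sum of $n$ averaged translates of $\phi$. We assume that $\dim\nu<\min\{d,h_\mu/|\chi_\mu|\}$ and show that $\phi$ increases too much.

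\subsubsection*{\normalfont\textbf{Two Points}}
Since $\dim\nu<d$, two nearby similarities $x$ and $y$ give measures $x\nu$ and $y\nu$ that can be told apart at the scale $\|x-y\|$. So $I_t(\frac12\delta_x+\frac12\delta_y)$ increases by a definite amount as $e^{-t}$ passes this scale.

\subsubsection*{\normalfont\textbf{From Entropy to Pairs}}
If balls of some radius have noticeably less $\theta$-mass than slightly larger balls, then $\theta$ contains many pairs of points at about that distance. By concavity, these pairs make $I_t(\theta)$ increase.

\subsubsection*{\normalfont\textbf{Summation}}
Since $\dim\nu<h_\mu/|\chi_\mu|$, a positive proportion of the entropy of $\mu^{*n}$ lies below the scale $e^{\chi_\mu n}$. It is spread over $O(n\ell_n)$ scales, where
\begin{equation}\label{DefL}
\ell_n=\max\left\{e,\tfrac1n\log\Delta_n^{-1}\right\}.
\end{equation}
The first two steps then force $\phi$ to increase by about $1/\log\ell_n$ on an interval $[cn,Cn\ell_n]$. Under either separation hypothesis, this contradicts the boundedness of $\phi$.

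\subsection{Notation}

From now on $\mu$ is finitely supported, contracting on average, irreducible and without a common fixed point. We write $\chi=\chi_\mu$ and fix $R>1$ with $R^{-1}\le\rho\le R$ on $\supp\mu$. All constants, including those implied by $O(\cdot)$, may depend on $\mu$ and $d$. Let $\gamma_1,\gamma_2,\ldots$ be independent with law $\mu$ and independent of $(Y,Z)$. Put $q_0=\id$ and $q_n=\gamma_1\cdots\gamma_n$, so that $q_nY$ has law $\nu$.

We regard $G$ as a subset of the vector space $\Aff$ of affine maps $u(x)=Lx+v$ of $\R^d$, with the norm $\|u\|=\|L\|+|v|$. Points of $\R^d$ are identified with constant maps, $B(u,r)$ is a closed ball in $\Aff$, and $u\lambda$ is the pushforward of a measure $\lambda$ by $u$. For $g,g'\in G$ we have
\begin{equation}\label{NormIdentity}
\|g'-g\|=\rho(g)\,\|g^{-1}g'-\id\|.
\end{equation}

Logarithms are natural. Shannon entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D$. Their standard properties can be found in \cite{CT06}.

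\section{Preliminaries}\label{SecPrelim}

\subsection{The Self-Similar Measure}

As $\chi<0$, we have $\E[\rho(\gamma_1)^p]<1$ for some $p\in(0,1)$, and hence $\E[(\sum_j\rho(q_j))^p]<\infty$. It follows that $q_n$ converges almost surely in $\Aff$ to a constant map $X$, that $X$ has law $\nu$, and that $\E|X|^p<\infty$.

\begin{theorem}[{Feng \cite[Theorems 1.2 and 1.3]{Fen23}}]\label{Feng}
The measure $\nu$ is exact dimensional, and $|\chi|\dim\nu=H(\gamma_1)-H(\gamma_1|X)=I(\gamma_1;\gamma_1Y)$.
\end{theorem}

This is Feng's formula for a Bernoulli measure and a single Lyapunov exponent. It involves no separation hypothesis, and for contracting measures it is due to Feng and Hu \cite{FH09}.

We also note that $\nu$ is not concentrated on a proper affine subspace. Indeed, every $g\in\supp\mu$ preserves the affine span of $\supp\nu$. By irreducibility this span is a point or $\R^d$, and a point would be a common fixed point.

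\subsection{Gaussian Smoothing}

For a finite signed measure $\lambda$ on $\R^d$, let $\|\lambda\|_r$ be the total variation norm of the convolution of $\lambda$ with the law of $rZ$. This is non-increasing in $r$ and at most $\|\lambda\|_{\mathrm{TV}}=|\lambda|(\R^d)$. Since $Z$ is rotation invariant,
\begin{equation}\label{Scaling}
\|g\lambda\|_{\rho(g)r}=\|\lambda\|_r\qquad(g\in G).
\end{equation}
For $x,y\in\R^d$ we have $\|\delta_x-\delta_y\|_r\le\min\{2,|x-y|/r\}$. Hence for $u,u'\in\Aff$,
\begin{equation}\label{Continuity}
\|u\nu-u'\nu\|_r\le\omega\big(\|u-u'\|/r\big),\qquad\text{where}\quad\omega(s)=\E\min\{2,s(1+|Y|)\}.
\end{equation}
By dominated convergence, $\omega(s)\to0$ as $s\to0$.

\subsection{Information at a Scale}

\begin{lemma}\label{Information}
The quantities in \eqref{DefI} have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $s<t$, the function $\theta\mapsto I_t(\theta)-I_s(\theta)$ is non-negative and concave.
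\item $I_t(\mu^{*n})=\sum_{j=0}^{n-1}\E\,\phi(t+\log\rho(q_j))$ and $I(q_n;q_nY)=n|\chi|\dim\nu$.
\item If $x,y\in G$ and $\tau=\|x\nu-y\nu\|_{e^{-t}}$, then $\tau^2/8\le I_t(\frac12\delta_x+\frac12\delta_y)\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W_t=gY+e^{-t}Z$, and obtain $W_s$ from $W_t$ by adding independent Gaussian noise of variance $e^{-2s}-e^{-2t}$. Then $I_t(\theta)-I_s(\theta)=I(g;W_t|W_s)\ge0$. If $\theta=\sum_jp_j\theta_j$, we sample $g$ by first choosing an index $J$ with law $(p_j)$. Then
\[
I(g;W_t|W_s)=I(J,g;W_t|W_s)\ge I(g;W_t|W_s,J)=\sum_jp_j\big(I_t(\theta_j)-I_s(\theta_j)\big).
\]

(ii) Let $W=q_nY+e^{-t}Z$. By the chain rule,
\[
I(q_n;W)=I(\gamma_1,\ldots,\gamma_n;W)=\sum_{j=0}^{n-1}I(\gamma_{j+1};W|\gamma_1,\ldots,\gamma_j).
\]
Given $\gamma_1,\ldots,\gamma_j$, the pair $(\gamma_{j+1},q_j^{-1}W)$ has the law of $(\gamma_1,\gamma_1Y+rZ)$ with $r=e^{-t}/\rho(q_j)$. This proves the first identity. The second follows from the same computation without noise and Theorem~\ref{Feng}.

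(iii) Let $P$ and $P'$ be the laws of $xY+e^{-t}Z$ and $yY+e^{-t}Z$, and let $M$ be their average. The information in question is the average of $D(P\|M)$ and $D(P'\|M)$, and $\|P-M\|_{\mathrm{TV}}=\tau/2$. Pinsker's inequality gives $D(P\|M)\ge\tau^2/8$. Since $f=dP/dM\le2$, we also have $D(P\|M)\le\int f(f-1)\,dM\le\tau$. The same bounds hold for $P'$.
\end{proof}

By (i), Theorem~\ref{Feng} and the data processing inequality,
\begin{equation}\label{Budget}
\phi\text{ is non-decreasing}\qquad\text{and}\qquad0\le\phi\le|\chi|\dim\nu.
\end{equation}
Moreover, (ii) gives $n|\chi|\dim\nu\le H(q_n)$, and so
\begin{equation}\label{Upper}
\dim\nu\le\min\{d,h_\mu/|\chi|\}.
\end{equation}

\section{Information Gain for Two Points}\label{SecTwo}

The goal of this section is to show that a small similarity moves $\nu$ visibly at its own scale.

\begin{proposition}\label{NonInvariance}
If $\dim\nu<d$, there is $c_0>0$ such that every $g\in G$ with $0<\|g-\id\|\le c_0$ satisfies $\|g\nu-\nu\|_{\|g-\id\|}\ge c_0$.
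\end{proposition}

We first show that approximate invariance under all translations, along a single sequence of scales, gives full dimension.

\begin{lemma}\label{Saturation}
Let $r_k>0$, and suppose that $\|(\id+r_kv)\nu-\nu\|_{r_k}\to0$ for every $v\in\R^d$. Then $\dim\nu=d$.
\end{lemma}

\begin{proof}
Let $S(r)$ be the differential entropy of $Y+rZ$. It is non-decreasing in $r$, and finite because $\E|Y|^p<\infty$. Since $\gamma_1Y$ has law $\nu$,
\[
\phi(\log r^{-1})=S(r)-\E\big[S(r/\rho(\gamma_1))+d\log\rho(\gamma_1)\big]\ge d|\chi|-\big(S(Rr)-S(r)\big).
\]
By \eqref{Budget} it suffices to show that $S(Rr_k)-S(r_k)\to0$.

Write $r=r_k$, let $P_v$ be the law of $Y+rZ+rv$, and let $V$ be an independent copy of $\sqrt{R^2-1}\,Z$. Then
\[
S(Rr)-S(r)=I(V;Y+rZ+rV)\le\E\,D(P_V\|P_0).
\]
Fix $v$ and let $f=dP_v/dP_0$. As $f(Y+rZ)$ is the conditional expectation of $e^{\langle v,Z\rangle-|v|^2/2}$ given $Y+rZ$, we have $\int f^2\,dP_0\le e^{|v|^2}$. Jensen's inequality therefore gives $D(P_v\|P_0)\le|v|^2$. Also $f\log f\le\sqrt f\,|f-1|$, so by Cauchy--Schwarz
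\[
D(P_v\|P_0)^2\le\int f|f-1|\,dP_0\int|f-1|\,dP_0\le(e^{|v|^2}+1)\,\|(\id+rv)\nu-\nu\|_r.
\]
This tends to $0$ as $k\to\infty$, and dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{NonInvariance}]
If the proposition fails, there are $g_k\in G$ with
\[
0<s_k:=\|g_k-\id\|\le k^{-2}\qquad\text{and}\qquad\|g_k\nu-\nu\|_{s_k}\le k^{-2}.
\]
Restrict $k$ to a subsequence along which $(g_k-\id)/s_k$ converges to some $u_0\in\Aff$ of norm one, and put $r_k=ks_k$, so that $r_k\to0$. Call a sequence $(\lambda_k)$ of signed measures \emph{null} if $\|\lambda_k\|_{\eps r_k}\to0$ for every $\eps>0$. By \eqref{Scaling}, applying a fixed similarity to a null sequence gives a null sequence. Let
\[
\cL=\{u\in\Aff\,:\,(\id+tr_ku)\nu-\nu\text{ is null for every }t>0\}.
\]
This set is stable under positive scalars, and it is closed by \eqref{Continuity}. We show that it contains all constant maps. Lemma~\ref{Saturation} then gives the contradiction $\dim\nu=d$.

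\emph{Step 1: $u_0\in\cL$.} Fix $t>0$ and let $j=\lfloor tk\rfloor$. For large $k$ and $0\le i\le j$ we have $\rho(g_k^i)\le(1+k^{-2})^{tk}\le2$. So by \eqref{Scaling},
\[
\|g_k^j\nu-\nu\|_{2s_k}\le\sum_{i=0}^{j-1}\|g_k^i(g_k\nu-\nu)\|_{2s_k}\le jk^{-2}\to0.
\]
As $s_k=o(r_k)$, the sequence $g_k^j\nu-\nu$ is null. The binomial expansion gives
\[
g_k^j=\id+j(g_k-\id)+O(j^2s_k^2)=\id+tr_ku_0+o(r_k),
\]
and the claim follows from \eqref{Continuity}.

\emph{Step 2: if $u\in\cL$ and $g\in\supp\mu^{*n}$, then $U(g)^{-1}(u\circ g)\in\cL$.} Fix $t>0$ and put $\sigma_k=\id+tr_ku$. We claim that $\sigma_k(f\nu)-f\nu$ is null for every $f\in L^1(\nu)$, where $f\nu$ has density $f$ with respect to $\nu$. By approximation in $L^1(\nu)$ we may assume that $f$ is bounded and Lipschitz. Then $\sigma_k(f\nu)$ differs from $f\cdot(\sigma_k\nu)$ by at most $\E|f(Y)-f(\sigma_kY)|\to0$ in total variation. Moreover, $f\cdot(\sigma_k\nu-\nu)$ is null, because for every $\lambda$
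\[
\|f\lambda\|_r\le\|f\|_\infty\|\lambda\|_r+r\operatorname{Lip}(f)\,\E|Z|\,\|\lambda\|_{\mathrm{TV}}.
\]
(To see this, write $f(y)=f(x)+(f(y)-f(x))$ in the integral that gives the smoothed density at $x$.) This proves the claim.

Since $\nu=\mu^{*n}*\nu$, the measure $g\nu$ is of the form $f\nu$. Thus $\sigma_kg\nu-g\nu$ is null, and so is $g^{-1}\sigma_kg\nu-\nu$. It remains to note that
\[
g^{-1}\sigma_kg=\id+t\rho(g)^{-1}r_k\,U(g)^{-1}(u\circ g).
\]

\emph{Step 3: $\R^d\subset\cL$.} As $\nu$ is not concentrated on a proper affine subspace, we may fix a trajectory with $q_n\to X$ and $u_0(X)\ne0$. The maps $U(q_n)^{-1}(u_0\circ q_n)$ lie in $\cL$ by Steps 1 and 2. By compactness of $O(d)$, a subsequence of them converges to a non-zero constant map. Hence $\cL\cap\R^d\ne\{0\}$. The norms $\|\cdot\|_r$ are translation invariant, so $\cL\cap\R^d$ is stable under sums and negation, and is therefore a linear subspace. By Step 2 it is preserved by $U(g)^{-1}$ for all $g\in\supp\mu$. By irreducibility it equals $\R^d$.
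\end{proof}

\begin{corollary}\label{TwoPoint}
If $\dim\nu<d$, there are $c_1>0$ and an integer $K\ge1$ with the following property. Whenever $x,y\in G$ and $k\in\Z$ satisfy $e^{-k-1}<\|x-y\|\le e^{-k}\le c_0\rho(x)$, the measure $\theta=\frac12\delta_x+\frac12\delta_y$ satisfies
\[
I_{k+1}(\theta)-I_{k-K}(\theta)\ge c_1.
\]
\end{corollary}

\begin{proof}
Put $g=x^{-1}y$. By \eqref{NormIdentity}, \eqref{Scaling} and Proposition~\ref{NonInvariance},
\[
\|x\nu-y\nu\|_{e^{-k-1}}\ge\|x\nu-y\nu\|_{\|x-y\|}=\|g\nu-\nu\|_{\|g-\id\|}\ge c_0.
\]
So Lemma~\ref{Information}(iii) gives $I_{k+1}(\theta)\ge c_0^2/8$. Together with \eqref{Continuity}, it also gives $I_{k-K}(\theta)\le\omega(e^{-K})$. Take $c_1=c_0^2/16$ and choose $K$ with $\omega(e^{-K})\le c_1$.
\end{proof}

\section{From Entropy to Pairs}\label{SecPairs}

We now pass from two points to an arbitrary finitely supported measure. The left side of the next inequality is a form of the entropy of $\theta$ between the scales $e^{-t_0}$ and $e^{-t_1}$. All sums over $x$ and $y$ run over $\supp\theta$.

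\begin{proposition}\label{Pairs}
If $\dim\nu<d$, there is $C_1>0$ with the following property. Let $\theta$ be a finitely supported probability measure on $G$, let $t_0<t_1$ be integers, and let $\Omega=\{x\in G:c_0\rho(x)\ge e^{-t_0}\}$. Then for all $T\ge e$,
\begin{equation}\label{PairsBound}
\sum_{x\in\Omega}\theta(x)\log\frac{\theta(B(x,e^{-t_0}))}{\theta(B(x,e^{-t_1}))}
\le C_1\left(\big(I_{t_1}(\theta)-I_{t_0-K}(\theta)\big)\log T+\frac{t_1-t_0}{T}\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $k$ with $t_0\le k<t_1$, and put
\[
Q_k(x)=\frac{\theta(B(x,e^{-k}))}{\theta(B(x,e^{-k-1}))}\ge1.
\]
Every ball of radius $e^{-k}$ in $\Aff$ can be partitioned into $N=N(d)$ sets of diameter at most $e^{-k-1}$. For every $y$ we therefore have
\begin{equation}\label{Covering}
\sum_{x\in B(y,e^{-k})}\frac{\theta(x)}{\theta(B(x,e^{-k-1}))}\le N,
\end{equation}
as each of these sets contributes at most $1$. Averaging over $y\sim\theta$ gives
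\begin{equation}\label{MeanQ}
\sum_x\theta(x)Q_k(x)\le N.
\end{equation}

To each pair $(x,y)$ with $x\in\Omega$ and $e^{-k-1}<\|x-y\|\le e^{-k}$ we give the weight
\[
w(x,y)=\frac{\theta(x)\theta(y)}{\theta(B(x,e^{-k}))},
\]
and to all other pairs the weight $0$. For $x\in\Omega$ we have $\sum_yw(x,y)=\theta(x)(1-1/Q_k(x))\le\theta(x)$, while $\sum_xw(x,y)\le N\theta(y)$ by \eqref{Covering}. Hence
\[
\theta\ge\sum_{x,y}\frac{w(x,y)}{N}\cdot\frac{\delta_x+\delta_y}{2}.
\]
So $\theta$ is a convex combination of these two-point measures and one further probability measure. Lemma~\ref{Information}(i) and Corollary~\ref{TwoPoint} give
\begin{equation}\label{PairGain}
I_{k+1}(\theta)-I_{k-K}(\theta)\ge\frac{c_1}{N}\sum_{x\in\Omega}\theta(x)\left(1-\frac1{Q_k(x)}\right).
\end{equation}

For $Q\ge1$, the bounds $\log Q\le Q-1$ and $\log Q\le\log T+Q/T$ imply
\[
\log Q\le(1+\log Q)\left(1-\frac1Q\right)\le(1+\log T)\left(1-\frac1Q\right)+\frac QT.
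\]
Combining this with \eqref{MeanQ} and \eqref{PairGain}, we obtain
\[
\sum_{x\in\Omega}\theta(x)\log Q_k(x)\le\frac{2N}{c_1}\big(I_{k+1}(\theta)-I_{k-K}(\theta)\big)\log T+\frac NT.
\]
Now sum over $k$. The left side telescopes. On the right, each of the non-negative increments $I_{i+1}(\theta)-I_i(\theta)$ with $t_0-K\le i<t_1$ occurs at most $K+1$ times.
\end{proof}

\section{Proof of Theorem~\ref{MainOne} and Theorem~\ref{MainTwo}}\label{SecProof}

Both theorems follow from the next proposition, in which $\ell_n$ is as in \eqref{DefL}.

\begin{proposition}\label{Growth}
If $\dim\nu<\min\{d,h_\mu/|\chi|\}$, there are $c,C>0$ such that for all large $n$,
\begin{equation}\label{GrowthBound}
\phi(Cn\ell_n)-\phi(cn)\ge\frac{c}{\log\ell_n}-\frac Cn.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=h_\mu-|\chi|\dim\nu>0$, let $m=d^2+d$ be the dimension of $\Aff$, and put
\[
\eps=\frac{\eta}{10m},\qquad\theta=\mu^{*n},\qquad t_0=\lceil(|\chi|+2\eps)n\rceil.
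\]

\emph{Step 1: entropy below the scale $e^{-t_0}$.} Let $\cP$ be a grid partition of $\Aff$ into cubes of diameter $e^{-t_0}$. The distance from $q_n$ to the constant map $q_nY$ is $\rho(q_n)(1+|Y|)$. By the law of large numbers, it is at most $e^{-(|\chi|-\eps)n}$ with probability $1-o(1)$. On this event, $q_nY$ confines $\cP(q_n)$ to $O(e^{3m\eps n})$ cubes. In any case $q_n$ takes at most $|\supp\mu|^n$ values. Conditioning on whether the event occurs, we get $H(\cP(q_n)|q_nY)\le3m\eps n+o(n)$. By Lemma~\ref{Information}(ii),
\[
H(\cP(q_n))\le I(q_n;q_nY)+H(\cP(q_n)|q_nY)\le(|\chi|\dim\nu+3m\eps)n+o(n).
\]
Since $H(q_n)\ge h_\mu n$, it follows that
\[
\sum_x\theta(x)\log\frac{\theta(B(x,e^{-t_0}))}{\theta(x)}\ge H(q_n)-H(\cP(q_n))\ge\tfrac7{10}\eta n-o(n).
\]
Each logarithm on the left is $O(n)$. The set $\Omega$ of Proposition~\ref{Pairs} satisfies $\theta(\Omega)\to1$, again by the law of large numbers. So for large $n$, the terms with $x\in\Omega$ contribute at least $\eta n/2$.

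\emph{Step 2: lower bound for the information gain.} For $x,y\in\supp\theta$, let $s\le\|x-y\|$ be the distance between their linear parts. Then $|\rho(x)-\rho(y)|\le s$ and $\rho(x)\|U(x)-U(y)\|\le2s$. As $\rho\ge R^{-n}$ on $\supp\theta$, this gives $d_G(x,y)\le3R^n\|x-y\|$. Since $\Delta_n\ge e^{-n\ell_n}$, there is an integer $t_1>t_0$ with $t_1=O(n\ell_n)$ such that $\theta(B(x,e^{-t_1}))=\theta(x)$ for all $x\in\supp\theta$.

By Step 1, the left side of \eqref{PairsBound} is then at least $\eta n/2$. Take $T=C_2\ell_n$, with the constant $C_2\ge1$ so large that $C_1(t_1-t_0)/T\le\eta n/4$. Proposition~\ref{Pairs} yields
\begin{equation}\label{Lower}
I_{t_1}(\theta)-I_{t_0-K}(\theta)\ge\frac{\eta n}{4C_1\log(C_2\ell_n)}.
\end{equation}

\emph{Step 3: upper bound for the information gain.} Let $0\le j<n$. For a suitable constant $C$ we always have $t_1+\log\rho(q_j)\le Cn\ell_n$. By Chebyshev's inequality, $\log\rho(q_j)\ge\chi j-\eps n/2$ with probability $1-O(1/n)$, uniformly in $j$. In that case $t_0-K+\log\rho(q_j)\ge\eps n$, provided $n$ is large. So Lemma~\ref{Information}(ii) and \eqref{Budget} give
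\[
I_{t_1}(\theta)-I_{t_0-K}(\theta)\le n\big(\phi(Cn\ell_n)-\phi(\eps n)\big)+O(1).
\]
Comparing with \eqref{Lower} and using $\log\ell_n\ge1$, we obtain \eqref{GrowthBound} for small $c\le\eps$ and large $C$.
\end{proof}

If \eqref{Formula} fails, then Proposition~\ref{Growth} applies, by \eqref{Upper}. It therefore suffices to contradict \eqref{GrowthBound}.

\begin{proof}[Proof of Theorem~\ref{MainOne}]
By \eqref{Budget}, $\phi$ has a finite limit at $+\infty$, so the left side of \eqref{GrowthBound} tends to $0$. By hypothesis, $\ell_n$ is bounded along a subsequence. Along it, the right side of \eqref{GrowthBound} has a positive lower limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTwo}]
Let $n_k=\lceil\exp(A^2k^2)\rceil$. For large $k$ we have
\[
\log\ell_{n_k}\le A^2k+1\qquad\text{and}\qquad\log(n_{k+1}/n_k)\ge2A^2k,
\]
and hence $Cn_k\ell_{n_k}\le cn_{k+1}$. So \eqref{GrowthBound} gives
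\[
\phi(cn_{k+1})-\phi(cn_k)\ge\frac{c}{A^2k+1}-\frac{C}{n_k}.
\]
The sum of the right side over $k$ diverges to $+\infty$, which contradicts the boundedness of $\phi$.
\end{proof}

\end{document}
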